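\documentclass[english,reqno,a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Var}{Var}

\title[The range of the It\^o--Lyons map]{An inverse Sewing lemma and the range of the It\^o--Lyons map}
\author{Claude}
\date{Autonomous unpublished manuscript}
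\subjclass[2020]{60L20, 53C17, 93B03}
\keywords{Rough differential equations, Sewing lemma, Lyons--Victoir extension, Carnot--Carath\'eodory distance}

\begin{document}

\begin{abstract}
We determine which paths solve a rough differential equation with given vector fields and an arbitrary drift. Let $p>1$ be a non-integer and let $V$ be any finite family of $C_b^{\lfloor p\rfloor}$ vector fields. A continuous path $Y$ solves $\mathrm{d}Y=V(Y)\dd X+\mathrm{d}R$ for some weakly geometric $p$-rough path $X$ and some $R$ of bounded variation if and only if it has finite variation for a two-point cost defined by ordinary differential equations. This variation is equivalent to the least size of $(X,R)$. The proof rests on an inverse Sewing lemma for $0<\gamma\le1$, which turns unrelated one-step drivers into a single rough path and has no logarithmic loss at $\gamma=1$. The drift can be removed for Carnot--Carath\'eodory H\"older curves under a constant rank condition, but not in general.
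\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of rough paths \cite{Lyo98} starts from vector fields $V_1,\dots,V_d$ on $\R^n$ and the controlled equation
\begin{equation}\label{eq:ode}
\mathrm{d}y_\tau=\sum_{i=1}^dV_i(y_\tau)\dd x^i_\tau .
\end{equation}
For a Lipschitz control $x\colon[0,1]\to\R^d$, of length $\ell(x)$, we write $\Phi_x$ for the map $y_0\mapsto y_1$. Lyons showed that the solution map extends to drivers $X$ of finite $p$-variation which carry $N=\lfloor p\rfloor$ levels of iterated integrals, tied together by Chen's relation. This extension is the It\^o--Lyons map.

Since the work of Davie \cite{Dav08} and the Sewing lemma \cite{Gub04,FdLP06}, solutions are usually described one step at a time. If $X$ is $\alpha$-H\"older, with $\alpha=1/p$, then on each interval $[s,t]$ it can be replaced by a Lipschitz control $x^{s,t}$ such that
\[
\ell(x^{s,t})\lesssim|t-s|^\alpha,\qquad |Y_t-\Phi_{x^{s,t}}(Y_s)|\lesssim|t-s|^\gamma .
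\]
Here $\gamma=(N+1)\alpha>1$. If the equation also has a bounded drift, the same holds with $\gamma=1$.

This leads to the converse question: \emph{given the vector fields and a path $Y$, is there a rough path which drives $Y$?} The estimates above are necessary conditions, and they involve $Y$ only through pairs of its values. They retain nothing of Chen's relation, since the controls attached to different intervals may be unrelated. Concatenating these controls along finer and finer partitions gives drivers which need not stay bounded. Nor can one recover a driver by inverting $V(y)$, which may be neither injective nor surjective and may change rank.

For the coordinate vector fields of $\R^d$, the question is whether a H\"older path can be lifted to a rough path. Lyons and Victoir \cite{LV07} proved that it can when $p$ is not an integer. Tapia and Zambotti \cite{TZ20} gave a constructive version. Broux and Zambotti \cite{BZ22} then identified the underlying linear statement, a Sewing lemma for $0<\gamma\le1$, and obtained a continuous lift over general commutative graded Hopf algebras. In this paper we treat arbitrary vector fields.

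Our main result, Theorem~\ref{thm:main}, is stated in terms of
\begin{equation}\label{eq:cost}
\begin{split}
c(y,z)&\coloneqq\inf_x\big\{\ell(x)^p+|z-\Phi_x(y)|\big\},\\
\Var(Y)&\coloneqq\sup_{t_0<\dots<t_k}\sum_i c(Y_{t_i},Y_{t_{i+1}}).
\end{split}
\end{equation}
For non-integer $p>1$ and $V_i\in C_b^N$, every continuous path $Y$ satisfies
\[
\Var(Y)\asymp\inf\Big\{\|X\|_{p\text{-var}}^p+\|R\|_{1\text{-var}}:\ \mathrm{d}Y=V(Y)\dd X+\mathrm{d}R\Big\},
\]
with constants depending only on $p$ and $V$. Thus $Y$ is a solution if and only if $\Var(Y)<\infty$. No ellipticity, bracket or rank condition is assumed. As a consequence, the class of solution paths depends on $V$ only through the matrix $VV^*$, as for weak solutions of It\^o equations.

The tool is an \emph{inverse Sewing lemma}, Theorem~\ref{thm:sewing}. It says that for $0<\gamma\le1$ any family of one-step drivers can be replaced by one which satisfies Chen's relation and has the same accuracy. It holds over any graded Lie algebra, hence for all the rough paths considered in \cite{BZ22}. The main theorem needs the endpoint $\gamma=1$. There the linear Sewing lemma loses a logarithm, and the loss is optimal \cite{BZ22}. We avoid it by showing that, along any nested sequence of dyadic intervals, errors accumulate only near the scales where a singular value of the rescaled vector fields crosses $1$.

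The range $\gamma\le1$ is sharp. For $\gamma>1$, which corresponds to equations without drift, the inverse Sewing lemma holds if the brackets of length at most $N$ have constant rank along $Y$ (Theorem~\ref{thm:nodrift}). It fails in general, for every $N$ (Proposition~\ref{prop:counter}). For an equiregular sub-Riemannian structure, we obtain that the solutions of $\mathrm{d}Y=V(Y)\dd X$ with $\alpha$-H\"older drivers are exactly the $\alpha$-H\"older curves of the Carnot--Carath\'eodory distance. In Section~\ref{sec:LV} we also prescribe the first level of the driver, and we interpolate data given on an arbitrary set of times.

Several neighbouring questions have been studied. Boutaib \cite{Bou22} showed that the \emph{endpoints} of solutions are those reached by piecewise linear controls. Bailleul and Diehl \cite{BD15} characterised when a driver can be recovered from the dynamics it generates, and \cite{MPPZ22} constructs drivers by calibrating piecewise linear controls to an observed trajectory. Sussmann and Liu \cite{SL91} produced smooth curves tangent to Lie brackets as limits of solutions with oscillating controls. The link between H\"older curves and rough paths is classical in Carnot groups \cite{LV07,FV10}. The non-linear sewing lemma of Brault and Lejay \cite{BL19} goes in the direction opposite to ours: it constructs the solution. Finally, our construction is not local in time, which is to be expected from the results of Chevyrev and Ferrucci \cite{CF26} on lifts. We do not treat integer $p$.

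\section{Inverse Sewing lemmas}\label{sec:sewing}

Throughout, $p=1/\alpha>1$ is not an integer, and
\[
N\coloneqq\lfloor p\rfloor,\qquad\theta\coloneqq(N+1)\alpha,\qquad\kappa\coloneqq\theta-1 .
\]
Thus $N\alpha<1$ and $0<\kappa<\alpha$. In particular $h^{1+\alpha}\le h^\theta$ for $h\le1$. Paths are defined on $[0,T]$, where $T\le1$ except in Theorem~\ref{thm:main}.

\subsection{Rough paths and vector fields}

Let $\g=\g_1\oplus\dots\oplus\g_N$ be a finite-dimensional real Lie algebra with $[\g_i,\g_j]\subset\g_{i+j}$, where $\g_k=0$ for $k>N$. We fix a scalar product for which the $\g_k$ are orthogonal, and write $\xi_k$ for the component of $\xi$ in $\g_k$. The Baker--Campbell--Hausdorff product $*$ makes $\g$ a group, with inverse $-\xi$. We set $\Ad_\xi\eta\coloneqq\xi*\eta*(-\xi)=e^{\ad\xi}\eta$ and, for $h>0$,
\[
\delta_h\xi\coloneqq\sum_{k=1}^N h^{k\alpha}\xi_k,\qquad|\xi|_h\coloneqq|\delta_h^{-1}\xi| .
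\]
The norm $|\xi|_h$ decreases with $h$. Since $\delta_h$ is an automorphism, bounds on $|\xi|_h$ and $|\eta|_h$ give bounds on $|\xi*\eta|_h$ and $|\Ad_\xi\eta|_h$ which do not depend on $h$.

\begin{definition}
A \emph{germ} is any family $g=(g_{s,t})_{0\le s<t\le T}$ in $\g$ such that
\[
[g]\coloneqq\sup_{s<t}|g_{s,t}|_{t-s}<\infty .
\]
We put $g_{t,t}=0$. An \emph{$\alpha$-rough path} is a germ $X$ which satisfies Chen's relation $X_{s,t}=X_{s,u}*X_{u,t}$ for $s\le u\le t$.
\end{definition}

We also fix a linear map $\xi\mapsto V_\xi$ from $\g$ to $C^1_b(\R^n;\R^n)$ such that
\begin{equation}\label{eq:morphism}
[V_\xi,V_\eta]=V_{[\xi,\eta]}\qquad\text{for }\xi\in\g_i,\ \eta\in\g_j,\ i+j\le N,
\end{equation}
where $[U,W]=DW\,U-DU\,W$. Let $F_\xi$ be the time-one flow of $V_\xi$, and let $\cD(y)\coloneqq\{V_\xi(y):\xi\in\g\}$.

\begin{example}\label{ex:geometric}
In the \emph{geometric case}, $\g$ is the free nilpotent Lie algebra of step $N$ over $\g_1=\R^d$. Any $V_1,\dots,V_d\in C_b^N$ extend uniquely to a map satisfying \eqref{eq:morphism}, and $\cD$ is spanned by their brackets of length at most $N$. Our $\alpha$-rough paths are the logarithms of weakly geometric $\alpha$-H\"older rough paths. The map $F_\xi$ is the log-ODE step of \cite{Bai15}.

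More generally, let $H$ be a commutative graded connected locally finite Hopf algebra, and let $\g$ be the Lie algebra of its infinitesimal characters truncated at level $N$. Then the logarithm identifies the $(H,\alpha)$-rough paths of \cite{BZ22} with our $\alpha$-rough paths.
\end{example}

Given a path $Y\colon[0,T]\to\R^n$, the error made by a step $\xi\in\g$ on $I=[s,t]$ is
\[
e_I(\xi)=e_{s,t}(\xi)\coloneqq Y_t-F_\xi(Y_s).
\]

\subsection{Presentation of the result}

Let us first recall the linear Sewing lemma. Suppose that $A$ is continuous and that
\[
|A_{s,t}-A_{s,u}-A_{u,t}|\le K(t-s)^\gamma,\qquad s\le u\le t .
\]
If $\gamma>1$, there is a path $R$ with $|R_t-R_s-A_{s,t}|\le C_\gamma K(t-s)^\gamma$ \cite{Gub04,FdLP06}. By \cite{BZ22} this remains true for $0<\gamma<1$, and for $\gamma=1$ with an extra factor $1+|\log(t-s)|$. In the next statement the path is given and the driver is the unknown.

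\begin{theorem}[Inverse Sewing lemma for $0<\gamma\le1$]\label{thm:sewing}
Let $0<\gamma\le1$ and $Y\colon[0,T]\to\R^n$. Assume that there is a germ $g$ with
\begin{equation}\label{eq:hyp}
[g]\le L,\qquad|Y_t-F_{g_{s,t}}(Y_s)|\le L(t-s)^\gamma\quad\text{for all }s<t .
\end{equation}
Then there is an $\alpha$-rough path $X$ with $X_{0,T}=g_{0,T}$ and
\begin{equation}\label{eq:concl}
[X]\le C,\qquad|Y_t-F_{X_{s,t}}(Y_s)|\le C(t-s)^\gamma\quad\text{for all }s<t .
\end{equation}
The constant $C$ depends only on $\g$, $V$, $\alpha$, $\gamma$ and $L$.
\end{theorem}

\begin{remark}
Nothing is assumed on the failure of Chen's relation for $g$, which may be as large as $g$ itself. The germ need not be measurable.
\end{remark}

\begin{remark}[Non-uniqueness]
In general $X$ is not unique. For $\gamma<1$ our $X$ is built from $g$ alone, so the same $X$ serves all the pairs $(V,Y)$ which satisfy \eqref{eq:hyp}. For $\gamma=1$ we first modify $g$ in a way that depends on $V$ and $Y$.
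\end{remark}

In the proofs, $C$ and the constants in $O(\cdot)$ depend only on $\g,V,\alpha,\gamma$ and on the bounds $L,M$ in the statement at hand.

\subsection{Estimates on flows}

The following standard estimates say that $\xi\mapsto F_\xi$ is almost an action of the group. We prove them because the $V_\xi$ are only $C^1$.

\begin{lemma}\label{lem:flow}
Let $0<h\le1$ and $|\xi|_h,|\eta|_h\le M$. Uniformly in $y\in\R^n$,
\begin{align}
DF_\xi(y)&=\Id+O(h^\alpha),\label{eq:f1}\\
F_\xi(y)&=y+V_\xi(y)+O\big(h^\alpha|V_\xi(y)|\big),\label{eq:f2}\\
V_\eta(F_\xi(y))&=DF_\xi(y)\,V_{\Ad_\xi\eta}(y)+O(h^\theta),\label{eq:f3}\\
F_\eta(F_\xi(y))&=F_{\xi*\eta}(y)+O(h^\theta).\label{eq:f4}
\end{align}
\end{lemma}

\begin{proof}
Since $\|V_\xi\|_{C^1_b}\le Ch^\alpha$, Gronwall's lemma gives \eqref{eq:f1} and \eqref{eq:f2}.

For \eqref{eq:f3}, put $\eta^\tau\coloneqq\Ad_{(1-\tau)\xi}\eta$ for $\tau\in[0,1]$. The derivative of $\tau\mapsto DF_{\tau\xi}(y)^{-1}V_{\eta^\tau}(F_{\tau\xi}(y))$ is
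\[
DF_{\tau\xi}(y)^{-1}\big([V_\xi,V_{\eta^\tau}]-V_{[\xi,\eta^\tau]}\big)(F_{\tau\xi}(y)).
\]
By \eqref{eq:morphism}, the vector field in parentheses is the sum of the $[V_{\xi_i},V_{\eta^\tau_j}]$ over $i+j>N$. It is therefore $O(h^\theta)$, and integration in $\tau$ gives \eqref{eq:f3}.

Next let $(\zeta^\tau)_{\tau\in[0,1]}$ be a Lipschitz path in $\g$ with $|\zeta^\tau|_h+|\dot\zeta^\tau|_h\le C$. Its left logarithmic derivative in the group is $\beta^\tau=\int_0^1\Ad_{-a\zeta^\tau}\dot\zeta^\tau\dd a$. By variation of constants and \eqref{eq:f3}, omitting $\tau$ from the notation,
\begin{equation}\label{eq:magnus}
\begin{split}
\frac{\mathrm d}{\mathrm d\tau}F_\zeta(y)
&=\int_0^1\big(DF_{a\zeta}\,V_{\dot\zeta}\big)\big(F_{(1-a)\zeta}(y)\big)\dd a\\
&=V_\beta(F_\zeta(y))+O(h^\theta).
\end{split}
\end{equation}
For $\zeta^\tau=\xi*(\tau\eta)$ we have $\beta^\tau=\eta$. Comparing with the flow of $V_\eta$ by Gronwall's lemma gives \eqref{eq:f4}.
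\end{proof}

\begin{lemma}\label{lem:error}
Let $s\le u\le t$, $h\coloneqq t-s>0$ and $|\xi|_h,|\eta|_h\le M$. Then
\begin{equation}\label{eq:add}
e_{s,t}(\xi*\eta)=e_{s,u}(\xi)+e_{u,t}(\eta)+O\big(h^\alpha|e_{s,u}(\xi)|+h^\theta\big).
\end{equation}
Assume moreover that $|e_{s,t}(\xi)|\le Mh$, and that one of $|V_\eta(Y_t)|$ and $|e_{s,t}(\xi*\eta)|$ is at most $Mh$. Then
\begin{equation}\label{eq:shift}
e_{s,t}(\xi*\eta)=e_{s,t}(\xi)-V_\eta(Y_t)+O(h^\theta).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:f4}, $e_{s,t}(\xi*\eta)=Y_t-F_\eta(Y_u-e_{s,u}(\xi))+O(h^\theta)$. Now \eqref{eq:f1} gives \eqref{eq:add}.

For \eqref{eq:shift}, let $y\coloneqq F_\xi(Y_s)=Y_t+O(h)$. Then
\[
e_{s,t}(\xi*\eta)=e_{s,t}(\xi)-(F_\eta(y)-y)+O(h^\theta),
\]
and $V_\eta(y)=V_\eta(Y_t)+O(h^{1+\alpha})$. Hence one of $V_\eta(y)$ and $F_\eta(y)-y$ is $O(h)$. Then both are: this follows from \eqref{eq:f2} when $h$ is small, and is trivial otherwise. By \eqref{eq:f2} they differ by $O(h^{1+\alpha})$.
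\end{proof}

\subsection{The main technical result}

The \emph{dyadic intervals} are those obtained from $[0,T]$ by repeated halving. The left and right halves of $I$ are denoted by $I'$ and $I''$. A \emph{branch} is a sequence $I_0=[0,T]\supset I_1\supset\cdots$ in which each interval is a half of the previous one.

The recursion below is a form, valid in any graded group, of the dyadic constructions in \cite{LV07,TZ20,BZ22}. The new point is that it controls the errors $e_I$.

\begin{prop}\label{prop:dyadic}
Let $Y$ be continuous and $0<\gamma\le1$. For each dyadic interval $I$, let $g_I\in\g$ and $r_I\coloneqq e_I(g_I)$ satisfy $|g_I|_{|I|}\le L$ and $|r_I|\le L|I|^\gamma$. Set
\[
w_I\coloneqq|I|^{-\gamma}(r_I-r_{I'}-r_{I''}).
\]
If $\gamma=1$, assume also that
\begin{equation}\label{eq:summable}
\sum_{k\ge0}|w_{I_k}|\le L\qquad\text{for every branch }(I_k).
\end{equation}
Then there is an $\alpha$-rough path $X$ which satisfies $X_{0,T}=g_{[0,T]}$ and \eqref{eq:concl}.
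\end{prop}

\begin{proof}
\textit{Step 1: construction on dyadic intervals.}
Set $X_{[0,T]}\coloneqq g_{[0,T]}$. Given $X_I$, define
\begin{equation}\label{eq:recursion}
\begin{gathered}
\omega_I\coloneqq\tfrac12\big((-g_{I'})*X_I*(-g_{I''})\big),\\
X_{I'}\coloneqq g_{I'}*\omega_I,\qquad X_{I''}\coloneqq\omega_I*g_{I''} .
\end{gathered}
\end{equation}
Since $\omega_I*\omega_I=2\omega_I$, we have $X_{I'}*X_{I''}=X_I$.

Write $\hat X_I\coloneqq\delta_{|I|}^{-1}X_I$ and $\hat g_I\coloneqq\delta_{|I|}^{-1}g_I$. The component $(\xi*\eta)_k$ is $\xi_k+\eta_k$ plus a polynomial in the components of degree less than $k$. Hence, for $J\in\{I',I''\}$,
\[
(\hat X_J)_k=2^{k\alpha-1}(\hat X_I)_k+P\big(\hat g_{I'},\hat g_{I''},(\hat X_I)_1,\dots,(\hat X_I)_{k-1}\big).
\]
The polynomial $P$ depends on $k$ and on whether $J$ is the left or the right half, but not on $I$. As $2^{k\alpha-1}<1$ for $k\le N$, induction on $k$ shows that each $(\hat X_I)_k$ is bounded uniformly in $I$. Therefore
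\begin{equation}\label{eq:Xbound}
|X_I|_{|I|}+|\omega_I|_{|I|}\le C .
\end{equation}

\smallskip
\textit{Step 2: errors on dyadic intervals.}
Let $a_I\coloneqq|I|^{-\gamma}|e_I(X_I)-r_I|$, so that $a_{[0,T]}=0$. Fix $I$, of length $h$ and midpoint $u$. Put
\[
z\coloneqq e_{u,u}(\omega_I),\qquad\varepsilon\coloneqq h^\alpha(|z|+h^\gamma)+h^\theta .
\]
We apply \eqref{eq:add} to the two products which define $X_{I'}$ and $X_{I''}$, assigning $\omega_I$ to the interval $[u,u]$. This gives
\begin{equation}\label{eq:child}
e_J(X_J)=r_J+z+O(\varepsilon),\qquad J\in\{I',I''\}.
\end{equation}
Applied to $X_{I'}*X_{I''}$, it then gives $e_I(X_I)=r_{I'}+r_{I''}+2z+O(\varepsilon)$, that is,
\begin{equation}\label{eq:parent}
2z=\big(e_I(X_I)-r_I\big)+h^\gamma w_I+O(\varepsilon).
\end{equation}
Since $|w_I|\le3L$, we deduce that $|z|\le Ch^\gamma(1+a_I)$. Indeed, for small $h$ the term $h^\alpha|z|$ is absorbed by the left-hand side, and for other $h$ we use $|z|\le C$. Consequently $\varepsilon\le Ch^{\gamma+\kappa}(1+a_I)$, and \eqref{eq:child}--\eqref{eq:parent} yield
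\[
a_J\le2^{\gamma-1}(a_I+|w_I|)+Ch^\kappa(1+a_I).
\]
Along a branch, $\sum_k|I_k|^\kappa\le C$. Iteration therefore gives
\[
a_{I_k}\le C\sum_{j<k}2^{(\gamma-1)(k-j)}\big(|w_{I_j}|+|I_j|^\kappa\big).
\]
The sum is bounded if $\gamma<1$, and also if $\gamma=1$ by \eqref{eq:summable}. Thus $|e_I(X_I)|\le C|I|^\gamma$ for all dyadic $I$.

\smallskip
\textit{Step 3: general intervals.}
For dyadic times $s<t$, let $X_{s,t}$ be the ordered product of the $X_I$ over a partition of $[s,t]$ into dyadic intervals. By Step 1 this does not depend on the partition, and Chen's relation holds. Let $u$ be a dyadic time of lowest generation in $[s,t]$. Then $[s,u]$ has a partition into dyadic intervals of strictly increasing lengths, and $[u,t]$ has one with strictly decreasing lengths. Denote all these lengths, from left to right, by $h_1,\dots,h_m$.

Put $S_i\coloneqq h_1^\alpha+\dots+h_i^\alpha\le C(t-s)^\alpha$. We claim that the $k$-th component of the product of the first $i$ factors is $O(S_i^k)$. Assume this for all degrees less than $k$. By \eqref{eq:Xbound}, multiplying by the $i$-th factor changes the $k$-th component by $O(h_i^\alpha S_i^{k-1})$, and summing in $i$ proves the claim. Hence $|X_{s,t}|_{t-s}\le C$.

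Write $e_{s,t}$ for $e_{s,t}(X_{s,t})$, and let $s=s_0<\dots<s_m=t$ be the partition points. If $s_i\le u$, then $s_i-s\le2h_i$, and \eqref{eq:add} gives
\[
|e_{s,s_i}|\le(1+Ch_i^\alpha)|e_{s,s_{i-1}}|+Ch_i^\gamma .
\]
If $s_{i-1}\ge u$, then $t-s_{i-1}\le2h_i$, and \eqref{eq:add} gives $|e_{s_{i-1},t}|\le|e_{s_i,t}|+Ch_i^\gamma$. Summing geometric series, we get $|e_{s,u}|+|e_{u,t}|\le C(t-s)^\gamma$. A last application of \eqref{eq:add} proves \eqref{eq:concl} for dyadic times.

Finally, $t\mapsto X_{0,t}$ is $\alpha$-H\"older on the dyadic times, so it extends to $[0,T]$. We set $X_{s,t}\coloneqq(-X_{0,s})*X_{0,t}$, and \eqref{eq:concl} follows by continuity.
\end{proof}

Assumption \eqref{eq:hyp} implies that $Y$ is continuous. Thus Proposition~\ref{prop:dyadic} proves Theorem~\ref{thm:sewing} when $\gamma<1$.

\subsection{The case \texorpdfstring{$\gamma=1$}{gamma=1}}

Assume \eqref{eq:hyp} with $\gamma=1$. The $w_I$ are only known to be bounded, which in Step 2 would cost a logarithm. We shall modify the germ so that \eqref{eq:summable} holds.

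For $I=[s,t]$ of length $h$, define the rescaled evaluation map
\[
A_I\colon\g\to\R^n,\qquad A_I\eta\coloneqq h^{-1}V_{\delta_h\eta}(Y_t).
\]
For a linear map $A\colon\g\to\R^n$, let $\sigma_1(A)\ge\dots\ge\sigma_n(A)\ge0$ be the eigenvalues of $(AA^*)^{1/2}$. With $1/0=\infty$, set
\[
\mu(A)\coloneqq\sum_{i=1}^n\min\big(\sigma_i(A),1/\sigma_i(A)\big).
\]
The idea is as follows. In the directions where $\sigma_i(A_I)$ is large, the error $r_I$ can be removed by a change of $g_I$. In the directions where it is small, $r_I$ hardly depends on $g_I$, and so it is almost additive. The quantity $\mu(A_I)$ measures what remains, and it is summable because the singular values grow geometrically along a branch. Related counts of transition scales appear in the study of balls defined by vector fields \cite{NSW85} and in Whitney's extension problem \cite{CFIK20}.

\begin{lemma}\label{lem:singular}
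For dyadic intervals $J\subset I$ there are linear maps $U,S,E$ such that
\begin{equation}\label{eq:factor}
A_I=UA_JS+E,
\end{equation}
where $U$ is invertible and
\[
\|U^{\pm1}-\Id\|\le C|I|^\alpha,\qquad\|S\|\le C\Big(\frac{|J|}{|I|}\Big)^{1-N\alpha},\qquad\|E\|\le C|I|^\kappa .
\]
Moreover $\sum_{k\ge0}\mu(A_{I_k})\le C$ for every branch.
\end{lemma}

\begin{proof}
Let $h=|I|$ and $h'=|J|$. Let $t'\le t$ be the right endpoints of $J$ and $I$, and put $\xi\coloneqq g_{t',t}$. Then $|\xi|_h\le L$ and $Y_t=F_\xi(Y_{t'})+O(h)$. Set $U\coloneqq DF_\xi(Y_{t'})$. For $|\eta|\le1$, \eqref{eq:f3} gives
\[
V_{\delta_h\eta}(Y_t)=V_{\delta_h\eta}(F_\xi(Y_{t'}))+O(h^{1+\alpha})=U\,V_{\Ad_\xi\delta_h\eta}(Y_{t'})+O(h^\theta).
\]
Dividing by $h$, we obtain \eqref{eq:factor} with $\|E\|\le Ch^\kappa$ and
\[
S=\frac{h'}{h}\,\delta_{h/h'}\Ad_{\delta_h^{-1}\xi}.
\]
The bound on $S$ follows from $\|\delta_{h/h'}\|\le(h/h')^{N\alpha}$. The bounds on $U^{\pm1}$ follow from \eqref{eq:f1} for $\pm\xi$.

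Fix a branch and an index $i$, and put $v_k\coloneqq\sigma_i(A_{I_k})$. By the min-max principle,
\[
\sigma_i(UA_JS+E)\le\|U\|\,\|S\|\,\sigma_i(A_J)+\|E\| .
\]
Since $N\alpha<1$, there is an integer $m\le C$ such that $\|U\|\,\|S\|\le\frac12$ whenever $|J|=2^{-m}|I|$. Hence
\[
v_{k+m}\ge2v_k-\varepsilon_k,\qquad\varepsilon_k\coloneqq C2^{-k\kappa}.
\]
Restrict $k$ to one residue class modulo $m$. The terms before the first $k$ with $v_k\ge2\varepsilon_k$ have sum at most $2\sum_k\varepsilon_k$. From that index on, if it exists, induction gives $v_{k+m}\ge\frac32v_k\ge2\varepsilon_{k+m}$. So the remaining terms contribute at most $2\sum_{j\ge0}(2/3)^j=6$ to $\sum_k\min(v_k,1/v_k)$. We conclude by summing over the $m$ classes and the $n$ indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sewing} for $\gamma=1$]
\textit{Step 1: the modified germ.}
Put $g_{[0,T]}\coloneqq g_{0,T}$. For every other dyadic interval $I=[s,t]$, of length $h$, define
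\[
q_I\coloneqq(\Id+A_IA_I^*)^{-1}\frac{e_I(g_{s,t})}{h},\qquad g_I\coloneqq g_{s,t}*\delta_h(A_I^*q_I).
\]
By the singular value decomposition, $q_I$, $A_I^*q_I$ and $A_IA_I^*q_I$ all have norm at most $L$. Thus $|g_I|_h\le C$, and \eqref{eq:shift} applies. It gives
\begin{equation}\label{eq:rq}
r_I\coloneqq e_I(g_I)=e_I(g_{s,t})-hA_IA_I^*q_I+O(h^\theta)=hq_I+O(h^\theta).
\end{equation}
In particular $|r_I|\le Ch$. Define $w_I$ from these errors as in Proposition~\ref{prop:dyadic}. Then $|w_{[0,T]}|\le C$. For $I\ne[0,T]$ we now estimate $w_I$ in two ways.

\smallskip
\textit{Step 2: large singular values.}
By \eqref{eq:rq},
\[
w_I=q_I-\tfrac12(q_{I'}+q_{I''})+O(h^\kappa).
\]
For $J\in\{I',I''\}$, take $U,S,E$ from \eqref{eq:factor} and set $\tilde q_J\coloneqq(U^*)^{-1}q_J$. Then $\tilde q_J=q_J+O(h^\alpha)$, and
\[
A_I^*\tilde q_J=S^*A_J^*q_J+E^*\tilde q_J=O(1).
\]
Therefore
\begin{equation}\label{eq:large}
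w_I=q+O(h^\kappa)\qquad\text{for some $q\in\R^n$ with }|A_I^*q|\le C .
\end{equation}

\smallskip
\textit{Step 3: small singular values.}
Let $\xi\coloneqq g_{I'}*g_{I''}$ and $\eta\coloneqq(-\xi)*g_I$. Then $|\xi|_h+|\eta|_h\le C$. By \eqref{eq:add}, $e_I(\xi)=r_{I'}+r_{I''}+O(h^\theta)$. Also $e_I(\xi*\eta)=r_I$. Both errors are $O(h)$, so \eqref{eq:shift} gives $hw_I=-V_\eta(Y_t)+O(h^\theta)$. Therefore
\begin{equation}\label{eq:small}
w_I=A_I\zeta+O(h^\kappa)\qquad\text{for some $\zeta\in\g$ with }|\zeta|\le C .
\end{equation}

\smallskip
\textit{Step 4: conclusion.}
Expand $w_I$ in an orthonormal eigenbasis of $A_IA_I^*$. Its $i$-th coordinate has modulus at most $C/\sigma_i(A_I)+Ch^\kappa$ by \eqref{eq:large}, and at most $C\sigma_i(A_I)+Ch^\kappa$ by \eqref{eq:small}. Hence
\[
|w_I|\le C\mu(A_I)+C|I|^\kappa .
\]
By Lemma~\ref{lem:singular}, \eqref{eq:summable} holds with a constant $C$ in place of $L$. Proposition~\ref{prop:dyadic} completes the proof.
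\end{proof}

\section{The range of the It\^o--Lyons map}\label{sec:range}

Put $\|\xi\|\coloneqq\max_k|\xi_k|^{1/k}$, so that $|\xi|_h\lesssim1$ is equivalent to $\|\xi\|\lesssim h^\alpha$. A \emph{$p$-rough path} is a continuous family $(X_{s,t})$ in $\g$ which satisfies Chen's relation and
\[
\|X\|^p_{p\text{-var}}\coloneqq\sup_{t_0<\dots<t_k}\sum_i\|X_{t_i,t_{i+1}}\|^p<\infty .
\]
Let $X$ be a $p$-rough path and let $R\colon[0,T]\to\R^n$ be continuous and of bounded variation. We say that $Y$ \emph{solves}
\begin{equation}\label{eq:rde}
\mathrm{d}Y=V(Y)\dd X+\mathrm{d}R
\end{equation}
if, for some $\gamma>1$ and some continuous non-decreasing function $\psi$,
\begin{equation}\label{eq:davie}
|Y_t-F_{X_{s,t}}(Y_s)-(R_t-R_s)|\le(\psi_t-\psi_s)^\gamma,\qquad s<t .
\end{equation}
This notion is invariant under homeomorphic changes of time. In the geometric case, $F_\xi$ differs from the Euler expansion of order $N$ by $O(\|\xi\|^{N+1})$ for bounded $\xi$. So \eqref{eq:davie} is the usual definition in the sense of Davie \cite{Dav08}; see also \cite{Bai18}.

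\subsection{H\"older drivers}

\begin{theorem}\label{thm:holder}
For $Y\colon[0,T]\to\R^n$ the following are equivalent.
\begin{enumerate}
\item There is a germ $g$ satisfying \eqref{eq:hyp} with $\gamma=1$ and some $L$.
\item There are an $\alpha$-rough path $X$ and a bounded measurable $b$ such that
\begin{equation}\label{eq:drift}
Y_t=F_{X_{s,t}}(Y_s)+\int_s^tb_\tau\dd\tau+O\big((t-s)^\theta\big).
\end{equation}
\end{enumerate}
Under the first condition one can take $X_{0,T}=g_{0,T}$ and $[X]+\|b\|_\infty\le C$, where $C$ depends only on $\g,V,\alpha,L$.
\end{theorem}

\begin{proof}
The second condition implies the first with $g=X$. Conversely, take $X$ from Theorem~\ref{thm:sewing} and put $A_{s,t}\coloneqq e_{s,t}(X_{s,t})=O(t-s)$. By \eqref{eq:add},
\[
A_{s,t}-A_{s,u}-A_{u,t}=O\big((t-s)^\theta\big).
\]
The Sewing lemma with exponent $\theta>1$ gives a path $R$ such that $R_t-R_s=A_{s,t}+O((t-s)^\theta)$. This path is $C$-Lipschitz, and we take $b=\dot R$.
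\end{proof}

\subsection{Drivers of finite \texorpdfstring{$p$}{p}-variation}

In this subsection we are in the geometric case, and $c$ and $\Var$ are given by \eqref{eq:cost}. Since $c(y,z)\le|y-z|$, only controls with $\ell(x)^p\le|y-z|$ matter in the infimum. By Gronwall's lemma $c$ is therefore locally Lipschitz. It vanishes only on the diagonal.

We use the following form of Chow's theorem \cite[Chapter~7]{FV10}: every $\xi\in\g$ is the step-$N$ log-signature of a control $x$ with $\ell(x)\le C\|\xi\|$.

\begin{lemma}\label{lem:control}
Let $0<h\le1$ and $y,z\in\R^n$. If $c(y,z)\le Mh$, there is $\xi\in\g$ with $|\xi|_h\le C$ and $|z-F_\xi(y)|\le Ch$. Conversely, if $|\xi|_h\le M$ and $|z-F_\xi(y)|\le Mh$, then $c(y,z)\le Ch$.
\end{lemma}

\begin{proof}
Let $x$ be a control with $\ell(x)\le Ch^\alpha$, run at constant speed. Let $\zeta^\tau$ be the log-signature of $x|_{[0,\tau]}$. Then $|\zeta^\tau|_h+|\dot\zeta^\tau|_h\le C$, and the left logarithmic derivative of $\zeta$ is $\dot x$. By \eqref{eq:magnus} and Gronwall's lemma, $\xi\coloneqq\zeta^1$ satisfies
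\begin{equation}\label{eq:control}
|\xi|_h\le C,\qquad|\Phi_x(y)-F_\xi(y)|\le Ch^\theta .
\end{equation}
For the first assertion, apply this to a control with $\ell(x)^p+|z-\Phi_x(y)|\le(M+1)h$. For the second, apply it to the control given by Chow's theorem.
\end{proof}

\begin{theorem}[Range of the It\^o--Lyons map]\label{thm:main}
Let $p>1$ be a non-integer and $V_1,\dots,V_d\in C_b^{\lfloor p\rfloor}(\R^n;\R^n)$. There is a constant $C$, depending only on $p$ and $V$, such that for every $T>0$ and every continuous $Y\colon[0,T]\to\R^n$,
\begin{equation}\label{eq:main}
C^{-1}\Var(Y)\le\inf_{(X,R)}\Big\{\|X\|^p_{p\text{-}\mathrm{var}}+\|R\|_{1\text{-}\mathrm{var}}\Big\}\le C\Var(Y).
\end{equation}
The infimum is over the pairs for which $Y$ solves \eqref{eq:rde}, and $\inf\emptyset=\infty$. In particular, such a pair exists if and only if $\Var(Y)<\infty$.

Moreover, $X$ can be taken to be an $\alpha$-rough path, and $R$ Lipschitz, if and only if $c(Y_s,Y_t)\lesssim t-s$.
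\end{theorem}

\begin{proof}
\textit{Step 1: changes of time.}
Let $f(s,t)\ge0$ be continuous on $\{s\le t\}$ and zero on the diagonal. Let $\omega(s,t)$ be the supremum of $\sum_if(t_i,t_{i+1})$ over partitions of $[s,t]$, and assume that $\omega(0,T)<\infty$. Then $\omega$ is superadditive, so $f(s,t)\le\omega(0,t)-\omega(0,s)$.

We recall why $\omega(0,\cdot)$ is continuous. Moving an endpoint of a nearly optimal partition shows that $\omega(s,t-\varepsilon)$ and $\omega(s+\varepsilon,t)$ tend to $\omega(s,t)$ as $\varepsilon\downarrow0$. This gives left continuity, and also $\omega(t,t+\varepsilon)\le\omega(t,T)-\omega(t+\varepsilon,T)\to0$. Inserting the point $t$ in a partition and using the uniform continuity of $f$, we get
\[
\omega(0,t+\varepsilon)\le\omega(0,t)+\omega(t,t+\varepsilon)+o(1).
\]
This gives right continuity.

\smallskip
\textit{Step 2: construction of $(X,R)$.}
Suppose first that $c(Y_s,Y_t)\le M(t-s)$. We claim that $Y$ solves \eqref{eq:rde} with $[X]\le C$ and $R$ $C$-Lipschitz, where $C$ does not depend on $T$. If $T\le1$, this follows from Lemma~\ref{lem:control} and Theorem~\ref{thm:holder}.

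If $T>1$, cut $[0,T]$ into intervals with lengths in $[\frac12,1]$. On each such interval $[a,a']$ we have $|Y_{a'}-Y_a|\le C$. So we may replace $g_{a,a'}$ by $0$ in the germ given by Lemma~\ref{lem:control}, at the price of a larger constant. Theorem~\ref{thm:holder} then gives a driver on $[a,a']$ with $X_{a,a'}=0$. Concatenate these drivers and the corresponding drifts. Each $X_{s,t}$ is a product of at most two non-zero pieces, so $[X]\le C$. By \eqref{eq:add}, the expansion \eqref{eq:drift} also holds across the junctions. This proves the claim.

Now let $v\coloneqq\Var(Y)<\infty$. If $v=0$, then $Y$ is constant and we take $X=0$, $R=0$. Otherwise, apply Step 1 to $f(s,t)=c(Y_s,Y_t)$, and use $\omega(0,t)+vt/T$ as the new time. The new horizon is $2v$, and $c(Y_s,Y_t)\le t-s$ in the new time. The claim gives a pair with $\|X\|^p_{p\text{-var}}+\|R\|_{1\text{-var}}\le Cv$.

\smallskip
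\textit{Step 3: the converse.}
This is Davie's argument. Suppose first that $Y$ solves \eqref{eq:rde}, that $[X]\le M$, that $R$ is $M$-Lipschitz, and that $\psi$ is Lipschitz. Set
\[
\rho_{s,t}\coloneqq e_{s,t}(X_{s,t})-(R_t-R_s),\qquad m(h)\coloneqq\sup_{t-s=h}\frac{|\rho_{s,t}|}{h}.
\]
Then $m(h)\to0$ as $h\to0$. For $h\le\min(1,T)$, using \eqref{eq:add} at the midpoint gives
\[
m(h)\le(1+Ch^\alpha)\,m(h/2)+Ch^\kappa .
\]
Hence $m(h)\le Ch^\kappa$, with $C$ independent of $\psi$ and $T$. For $t-s\le1$ it follows that $|Y_t-Y_s|\le C$ and, by Lemma~\ref{lem:control}, that $c(Y_s,Y_t)\le C(t-s)$. For $t-s>1$ we then have $c(Y_s,Y_t)\le|Y_t-Y_s|\le C(t-s)$. Thus $\Var(Y)\le CT$.

For a general solution, fix $\varepsilon>0$ and use as the new time
\[
\|X|_{[0,t]}\|^p_{p\text{-var}}+\|R|_{[0,t]}\|_{1\text{-var}}+\varepsilon(t+\psi_t-\psi_0).
\]
It is continuous by Step 1. In the new time the preceding assumptions hold with $M=\sqrt N$. Letting $\varepsilon\to0$ gives the first inequality in \eqref{eq:main}. Applied on each $[s,t]$, this inequality shows that $c(Y_s,Y_t)\lesssim t-s$ when $X$ is an $\alpha$-rough path and $R$ is Lipschitz.
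\end{proof}

Since the criterion involves only ordinary differential equations, it allows us to compare different families of vector fields.

\begin{corollary}\label{cor:compare}
Let $(V_i)$ and $(W_j)$ be finite families in $C^N_b(\R^n;\R^n)$ such that
\[
\sum_j\langle W_j(y),\lambda\rangle^2\le K^2\sum_i\langle V_i(y),\lambda\rangle^2,\qquad y,\lambda\in\R^n .
\]
If $Y$ solves $\mathrm{d}Y=W(Y)\dd X'+\mathrm{d}R'$ for some $(X',R')$, then it solves \eqref{eq:rde} for some $(X,R)$.
\end{corollary}

\begin{proof}
View $V(y)$ and $W(y)$ as matrices. By assumption, the image of the unit ball under $W(y)$ lies in the image of the ball of radius $K$ under $V(y)$. Let $y_\tau$ solve \eqref{eq:ode} for $W$ with a control $x'$. It also solves \eqref{eq:ode} for $V$ with $\dot x_\tau=V(y_\tau)^+W(y_\tau)\dot x'_\tau$, where $+$ denotes the pseudo-inverse. This function is measurable and $\ell(x)\le K\ell(x')$. Hence the cost for $V$ is at most $\max(1,K^p)$ times the cost for $W$, and Theorem~\ref{thm:main} applies.
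\end{proof}

The matrix $V^+W$ may be discontinuous, so that $X$ cannot in general be obtained by integrating it against $X'$.

\subsection{Removing the drift}

We return to a general $\g$. The next lemma is a translation of rough paths in the spirit of \cite{FO09}.

\begin{lemma}\label{lem:translate}
Let $(Y,X,b)$ satisfy \eqref{eq:drift}, and let $\eta\colon[0,T]\to\g$ be bounded and measurable. There is an $\alpha$-rough path $\tilde X$ such that \eqref{eq:drift} holds with $\tilde X$ and $\tilde b_t\coloneqq b_t-V_{\eta(t)}(Y_t)$.
\end{lemma}

\begin{proof}
Let $Z$ be the Lipschitz path in $(\g,*)$ with $Z_0=0$ and left logarithmic derivative $\Ad_{X_{0,t}}\eta(t)$. Define $\tilde X$ by Chen's relation and $\tilde X_{0,t}\coloneqq Z_t*X_{0,t}$. With $h=t-s$, we have $\tilde X_{s,t}=X_{s,t}*K_{s,t}$, where
\begin{align*}
K_{s,t}&=\Ad_{-X_{0,t}}\big((-Z_s)*Z_t\big)\\
&=\int_s^t\Ad_{-X_{\tau,t}}\eta(\tau)\dd\tau+O(h^2)=\int_s^t\eta(\tau)\dd\tau+O(h^{1+\alpha}).
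\end{align*}
Thus $|K_{s,t}|\le Ch$. Since $N\alpha<1$, this gives $|K_{s,t}|_h\le C$, and $\tilde X$ is an $\alpha$-rough path. As $Y$ is $\alpha$-H\"older,
\[
V_{K_{s,t}}(Y_t)=\int_s^tV_{\eta(\tau)}(Y_\tau)\dd\tau+O(h^{1+\alpha}).
\]
We conclude by \eqref{eq:shift}.
\end{proof}

\begin{theorem}[Inverse Sewing lemma for $\gamma>1$]\label{thm:nodrift}
Assume \eqref{eq:hyp} with some $\gamma>1$. Then \eqref{eq:drift} holds with an $\alpha$-rough path $X$ and a bounded $b$ such that $b_t\in\cD(Y_t)$ for almost every $t$. If $\dim\cD(Y_t)$ does not depend on $t$, one can take $b=0$, so that $\mathrm{d}Y=V(Y)\dd X$.
\end{theorem}

\begin{proof}
Take $X$ and $b=\dot R$ from Theorem~\ref{thm:holder}. Apply \eqref{eq:shift} with $\xi=X_{s,t}$ and $\eta=(-X_{s,t})*g_{s,t}$. Together with \eqref{eq:drift}, this gives
\[
R_t-R_s=V_\eta(Y_t)+O\big((t-s)^{\min(\gamma,\theta)}\big).
\]
Dividing by $t-s$ and letting $s\uparrow t$, we get $b_t\in\cD(Y_t)$ wherever $R$ is differentiable.

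If the linear maps $\xi\mapsto V_\xi(Y_t)$ have constant rank, their pseudo-inverses are continuous in $t$, hence bounded. Then $b_t=V_{\eta(t)}(Y_t)$ almost everywhere for a bounded measurable $\eta$, and Lemma~\ref{lem:translate} removes the drift.
\end{proof}

\begin{remark}
Suppose that $(X,b)$ and $(X',b')$ both satisfy \eqref{eq:drift}. The same use of \eqref{eq:shift} gives $b_t-b'_t\in\cD(Y_t)$ almost everywhere. So the drift modulo $\cD$ is determined by $Y$, although the driver is not.
\end{remark}

\section{A nonlinear Lyons--Victoir extension}\label{sec:LV}

\subsection{Prescribing the first level}

In \cite{TZ20,BZ22}, the rough paths above a given path are parametrised by H\"older functions. The next result describes the solutions which arise as the lift and the drift vary.

\begin{theorem}\label{thm:LV}
Let $f\colon[0,T]\to\g_1$ and $Y\colon[0,T]\to\R^n$. The following are equivalent.
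\begin{enumerate}
\item There is a germ $g$ with $(g_{s,t})_1=f_t-f_s$ and $|Y_t-F_{g_{s,t}}(Y_s)|\lesssim t-s$.
\item There are an $\alpha$-rough path $X$ with $(X_{s,t})_1=f_t-f_s$ and a bounded measurable $b$ such that \eqref{eq:drift} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
The second condition clearly implies the first. Conversely, consider on $\g_1\times\R^n$ the vector fields $\hat V_\xi(z,y)\coloneqq(\xi_1,V_\xi(y))$. They satisfy \eqref{eq:morphism}, because brackets have no component in $\g_1$. Theorem~\ref{thm:holder} applies to the path $(f,Y)$ and gives a driver and a drift $(b^0,b)$.

Lemma~\ref{lem:translate} with $\eta=b^0$ removes the first component of the drift. For the resulting driver $X$ we have $f_t-f_s-(X_{s,t})_1=O((t-s)^\theta)$. The left-hand side is additive in $[s,t]$ and $\theta>1$, so it vanishes.
\end{proof}

Taking $V=0$, $Y$ constant and $g_{s,t}=f_t-f_s$, we recover the existence of a rough path above every $\alpha$-H\"older path \cite{LV07,BZ22}.

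\subsection{Interpolation}

In the geometric case, pairs of observations suffice to decide whether data come from a driver of controlled size.

\begin{corollary}
Let $\mathcal T\subset[0,T]$ be any non-empty set and let $(y_t)_{t\in\mathcal T}$ be points of $\R^n$. These data are interpolated by a path satisfying \eqref{eq:drift}, for an $\alpha$-rough path $X$ and a bounded $b$, if and only if for some $M$
\[
c(y_s,y_t)\le M(t-s)\qquad\text{for all $s<t$ in $\mathcal T$}.
\]
One can then take $[X]+\|b\|_\infty\le C$, where $C$ depends only on $p$, $V$ and $M$.
\end{corollary}

\begin{proof}
Necessity follows from Lemma~\ref{lem:control}. For sufficiency, by Lemma~\ref{lem:control} and Theorem~\ref{thm:holder} it is enough to extend the data to a path with $c(Y_s,Y_t)\le C(t-s)$. The data are $\alpha$-H\"older and $c$ is continuous, so we may assume that $\mathcal T$ is closed. We extend by constants before $\min\mathcal T$ and after $\max\mathcal T$.

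On a gap $(a,a')$ of $\mathcal T$, choose a control $x$ with $\ell(x)\le C(a'-a)^\alpha$ such that $z\coloneqq y_{a'}-\Phi_x(y_a)$ satisfies $|z|\le C(a'-a)$. Run $x$ at constant speed on $[a,a']$, and write $x^{s,t}$ for its restriction to $[s,t]$. Set
\[
Y_t\coloneqq\Phi_{x^{a,t}}(y_a)+\frac{t-a}{a'-a}\,z .
\]
For $a\le s<t\le a'$ we have $\ell(x^{s,t})\le C(a'-a)^{\alpha-1}(t-s)\le C(t-s)^\alpha$, and
\[
Y_t-\Phi_{x^{s,t}}(Y_s)=\frac{t-s}{a'-a}\,z+O\big(\ell(x^{s,t})|z|\big)=O(t-s).
\]
A general interval $[s,t]$ splits into at most three pieces, each of which has both endpoints in $\mathcal T$ or has no point of $\mathcal T$ in its interior. We concatenate the corresponding controls. Their flows are uniformly Lipschitz, so $c(Y_s,Y_t)\le C(t-s)$.
\end{proof}

\section{Rough paths versus Carnot--Carath\'eodory curves}

We stay in the geometric case. The Carnot--Carath\'eodory distance is
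\[
d_V(y,z)\coloneqq\inf\{\ell(x):\Phi_x(y)=z\}\in[0,\infty].
\]
Its Lipschitz curves are classically the solutions of \eqref{eq:ode} with Lipschitz controls. We now ask whether its H\"older curves are the solutions with rough drivers and no drift.

\subsection{Constant rank}

\begin{theorem}\label{thm:CC}
Let $Y\colon[0,T]\to\R^n$.
\begin{enumerate}
\item If $d_V(Y_s,Y_t)\lesssim|t-s|^\alpha$ and $\dim\cD(Y_t)$ is constant, then $Y$ solves $\mathrm{d}Y=V(Y)\dd X$ for some $\alpha$-rough path $X$.
\item If the $V_i$ are in $C_b^\infty$ and satisfy H\"ormander's condition, then every solution of $\mathrm{d}Y=V(Y)\dd X$ with $X$ an $\alpha$-rough path satisfies $d_V(Y_s,Y_t)\lesssim|t-s|^\alpha$.
\end{enumerate}
Hence, for smooth H\"ormander vector fields such that $\cD$ has constant rank, the solutions are exactly the $\alpha$-H\"older curves of $d_V$. This covers all equiregular structures, and all structures of step less than $1/\alpha$.
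\end{theorem}

\begin{proof}
For the first assertion, join $Y_s$ to $Y_t$ by a control of length $O((t-s)^\alpha)$, and let $g_{s,t}$ be its log-signature. By \eqref{eq:control}, assumption \eqref{eq:hyp} holds with $\gamma=\theta$. Theorem~\ref{thm:nodrift} applies.

The second assertion follows from known estimates. Choose $N'\ge N$ such that the brackets of length at most $N'$ span $\R^n$ on a closed ball which contains the range of $Y$ in its interior. Then $d_V(y,z)\lesssim|y-z|^{1/N'}$ for $y$ in this range and $z$ near $y$ \cite{NSW85}. By Lyons' extension theorem, $X$ extends to level $N'$, with $k$-th level $O((t-s)^{k\alpha})$. By Chow's theorem, the extended increment over $[s,t]$ is the log-signature of a control $x$ of length $O((t-s)^\alpha)$. The Euler estimates of order $N'$ \cite[Chapter~10]{FV10} state that $Y_t$ and $\Phi_x(Y_s)$ both differ from the same Euler expansion by $O((t-s)^{(N'+1)\alpha})$. Hence, for small $t-s$,
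\[
d_V(Y_s,Y_t)\le\ell(x)+d_V(\Phi_x(Y_s),Y_t)\lesssim(t-s)^\alpha .
\]
The triangle inequality extends this to all $s<t$.
\end{proof}

\subsection{Optimality of the case \texorpdfstring{$\gamma=1$}{gamma=1}}

The following example shows that the drift in Theorem~\ref{thm:main} and the rank condition in Theorems~\ref{thm:nodrift} and~\ref{thm:CC} cannot be omitted. On $\R^2$, consider the Grushin vector fields
\[
V_1=\partial_1,\qquad V_2=\chi(y^1)\,\partial_2,
\]
where $\chi\in C_b^\infty$ vanishes only at $0$ and $\chi(a)=a^N$ for $|a|\le2$. They satisfy H\"ormander's condition at step $N+1$, and the rank of $\cD$ drops on $\{y^1=0\}$.

\begin{prop}\label{prop:counter}
There is $Y\colon[0,1]\to\R^2$ with $d_V(Y_s,Y_t)\lesssim|t-s|^\alpha$ which does not solve $\mathrm{d}Y=V(Y)\dd X$ for any $p$-rough path $X$. In particular, Theorem~\ref{thm:sewing} fails for every $\gamma\in(1,\theta]$.
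\end{prop}

\begin{proof}
\textit{Step 1: the path.}
For $0<\varepsilon\le1$ and $|z|\le1$,
\[
d_V\big((\varepsilon,a),(\varepsilon,a+z)\big)\le\min\big(|z|\varepsilon^{-N},\,3|z|^{1/(N+1)}\big).
\]
The first bound comes from following $\pm V_2$. For the second, move right by $|z|^{1/(N+1)}$, follow $\pm V_2$, and move back. Consider the motion along $\{y^1=\varepsilon\}$ at Euclidean speed $\varepsilon^{N+1-p}$. In a time $h\le1$ it covers a $d_V$-distance at most $3h^\alpha$. This follows from the first bound if $h\le\varepsilon^p$, and from the second otherwise.

For $j\ge1$, let $\tau_j\coloneqq2^{-j-2}$. Since $N<p$, we can choose $0<\varepsilon_j\le\tau_j^\alpha$ with $\varepsilon_j^{N-p}\tau_j\ge j$. Put $z_j\coloneqq\varepsilon_j^{N+1-p}\tau_j$. On $[2^{-j},2^{-j+1}]$, let $Y$ run through the four segments
\[
(0,0)\to(\varepsilon_j,0)\to(\varepsilon_j,z_j)\to(\varepsilon_j,0)\to(0,0),
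\]
each at constant speed in time $\tau_j$. Set $Y_0=(0,0)$. Each segment is $\alpha$-H\"older for $d_V$ with constant at most $3$, and each loop returns to the origin. Hence $Y$ is $\alpha$-H\"older for $d_V$. By \eqref{eq:control}, it satisfies \eqref{eq:hyp} with $\gamma=\theta$.

\smallskip
\textit{Step 2: there is no driver.}
Suppose that $Y$ solves $\mathrm{d}Y=V(Y)\dd X$. The first coordinate of $F_\xi(y)-y$ is the coefficient $\xi^{(1)}$ of the first generator in $\xi$. The difference $Y^1_t-Y^1_s-X_{s,t}^{(1)}$ is additive in $[s,t]$ and satisfies the bound \eqref{eq:davie}, so it vanishes. Thus, while $Y$ is on the $j$-th upward segment, the increments of $X$ lie in the subalgebra $\mathfrak k\coloneqq\{\xi:\xi^{(1)}=0\}$.

For $\xi\in\mathfrak k$, the field $V_\xi$ is a linear combination of the commuting fields $\chi^{(k)}(y^1)\partial_2$ with $0\le k\le N-1$. Hence
\[
F_\xi(\varepsilon_j,a)=(\varepsilon_j,a+\lambda_j(\xi)),
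\]
where $\lambda_j$ is a linear form on $\mathfrak k$ which vanishes on $[\mathfrak k,\mathfrak k]$. It satisfies $|\lambda_j(\xi)|\le C\varepsilon_j|\xi|$, with $C$ independent of $j$. In particular $\lambda_j$ is additive for $*$. So $Y^2_t-Y^2_s-\lambda_j(X_{s,t})$ is additive on this segment, and it vanishes as before. Taking for $[s,t]$ the whole time spent on the segment, we get
\[
|X_{s,t}|\ge\frac{z_j}{C\varepsilon_j}\ge\frac jC .
\]
This contradicts the continuity of $X$.
\end{proof}

\begin{remark}
Any $k$ values of this path are interpolated by a solution without drift whose driver satisfies $[X]\le C_k$, uniformly in the choice of the $k$ times. It suffices to join consecutive values by nearly shortest controls, run at constant speed. So when the rank of $\cD$ varies, interpolation at a bounded number of times does not characterise the solutions without drift. When a drift is allowed, two times suffice by Theorem~\ref{thm:main}.
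\end{remark}

\end{document}
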